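# The Exact Order of Galerkin Variational Integrators for Holonomically Constrained Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Galerkin variational integrator for a constrained mechanical system combines polynomials of degree $s$, a quadrature rule of order $u$, and a set of points at which the constraint is imposed. Apart from two Runge–Kutta families, the order of these methods has only been studied numerically. Treating the Lagrange multiplier as a sum of Dirac measures, we prove that the order is exactly $\min\{u,\ \nu,\ 2+2\max\{0,\nu-s\}\}$, where $\nu$ is the order of the interpolatory quadrature rule on the constraint points. In particular, raising the degree can lower the order. The multiplier converges with the same order against smooth test functions. For analytic data and Lobatto points, we also prove geometric convergence in $s$ for every step size, with twice the exponent of polynomial approximation.

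**MSC.** 65L80, 65L60, 65P10

## 1 Introduction

This paper is concerned with the time integration of Lagrangian systems with holonomic constraints,

$$
\frac{d}{dt}L_v(q,\dot q)=L_q(q,\dot q)-G(q)^\top\lambda,\qquad 0=g(q), \tag{1.1}
$$

where $G=g'$. Such differential-algebraic equations have index 3. They describe multibody systems with joints, molecules with fixed bond lengths, and geodesics on embedded manifolds.

For long simulations one prefers methods that preserve both the constraint and the symplectic structure, see [4, Ch. VII]. The standard method of order two is RATTLE. Jay proved higher orders for the Lobatto IIIA–IIIB pairs [6] and for the Gauss–Lobatto SPARK methods [7].

A more flexible construction restricts Hamilton's principle to piecewise polynomials [8]. Without constraints, the resulting integrators are well understood. Hall and Leok [5] proved error bounds, including geometric convergence in the degree, under a minimality hypothesis that holds for short steps. The order $\min\{2s,u\}$ was observed by Ober-Blöbaum and Saake [9] and proved by Ober-Blöbaum and Vermeeren [10].

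For (1.1), Wenger, Ober-Blöbaum, and Leyendecker [14] introduced a general family in which the configuration and the multiplier have independent degrees and quadrature rules. They established its structural properties and investigated its order by experiments. To our knowledge, the order has remained unproved outside the two families of Jay. The unconstrained argument does not carry over, because the discrete curves leave the constraint manifold between the points where the constraint is imposed.

We settle this question with an idea that Altmann and Herzog [1] developed for continuous Galerkin schemes in the index-2 case. They impose the constraint at freely chosen points and regard the multiplier as a combination of the corresponding point evaluations. The constraint force then follows by differentiation, a principle they call *variational consistency*, and the multiplier error is measured in a dual norm. Their paper also contains a pendulum experiment, for a different scheme and without analysis.

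Applied to Hamilton's principle, this idea gives the family of [14] for Lobatto points and extends it to arbitrary points. The scheme is derived in Section 2. Its consistency error contains the difference between the exact multiplier and a sum of Dirac measures, *as a functional on polynomials of degree $s$*. This functional has size $h^\kappa$, where

$$
\kappa:=1+\max\{0,\nu-s\},
$$

and it enters the discrete action quadratically. In Section 3 we deduce the order

$$
p:=\min\{u,\ \nu,\ 2\kappa\} \tag{1.2}
$$

for positions, velocities, and the multiplier. We also prove geometric convergence in the degree without any restriction on the step size. The test problems of Section 4 show that (1.2) is exact for every scheme in the class.

The passage from the discrete action to the one-step map follows the variational error analysis of [8, 11]. The observation that critical values depend quadratically on the error is also the basis of [10].

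## 2 Development of the Schemes

**Assumption 2.1.** The functions $L\colon\mathbb R^n\times\mathbb R^n\to\mathbb R$ and $g\colon\mathbb R^n\to\mathbb R^m$, $m<n$, are smooth. The matrix $L_{vv}$ is positive definite, and $G$ has full row rank on $\mathcal N:=g^{-1}(0)$.

We call a solution of (1.1) a *motion*. In a chart $q=\sigma(y)$ of $\mathcal N$, the motions are those of the regular Lagrangian $L^\sigma(y,v):=L(\sigma(y),\sigma'(y)v)$. We write $P=L_v$ for the momentum and $\pi=\sigma'(y)^\top P$ for its tangential part. Then $(y,\pi)$ are canonical coordinates on $T\mathcal N$, and $\lambda$ is a smooth function of them.

### 2.1 Discretization of the Lagrangian

We consider one step of length $h$ and set $t=h\tau$. For functions of $\tau$, a prime denotes $d/d\tau$ and $\int$ denotes the integral over $[0,1]$. Along a motion, every test function $\eta$ satisfies

$$
\int\big[hL_q\cdot\eta+L_v\cdot\eta'-h\lambda\cdot G\eta\big]=P(h)\cdot\eta(1)-P(0)\cdot\eta(0). \tag{2.1}
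$$

We approximate $q(h\tau)$ by $X\in\mathcal P_s$, the space of polynomials of degree at most $s$. The action is replaced by $hQ[L(X,X'/h)]$, where $Q$ is a quadrature rule on $[0,1]$. A rule has *order* $u$ if it is exact on $\mathcal P_{u-1}$ but not on $\mathcal P_u$.

### 2.2 Discretization of the Constraint

We impose the constraint at points $0=c_0<\dots<c_w=1$ and take the multiplier to be the measure $\sum_k\Lambda_k\delta_{c_kh}$. Varying the augmented discrete action gives the following scheme. Given $(q_0,v_0)\in T\mathcal N$, find $X\in\mathcal P_s$, $\Lambda_0,\dots,\Lambda_w\in\mathbb R^m$, and $v_1$ such that

$$
Q\big[hL_q\cdot\eta+L_v\cdot\eta'\big]-\sum_{k=0}^w\Lambda_k\cdot G(X(c_k))\,\eta(c_k)=P_1\cdot\eta(1)-P_0\cdot\eta(0)\quad\forall\,\eta\in\mathcal P_s, \tag{2.2a}
$$

$$
X(0)=q_0,\qquad g(X(c_k))=0\quad(k=1,\dots,w),\qquad G(q_1)v_1=0. \tag{2.2b}
$$

Here $q_1:=X(1)$ and $P_i:=L_v(q_i,v_i)$, and $L_q,L_v$ under $Q$ are evaluated at $(X,X'/h)$.

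**Assumption 2.2.** We have $1\le w\le s$. The rule $Q$ has positive weights, at least $s$ nodes, and order $u\ge\max\{1,2s-2\}$.

This admits all Gauss, Radau, and Lobatto rules with at least $s$ nodes, and it implies $u\ge s$.

The scheme attaches no weights to the points $c_k$. For the analysis, we introduce the interpolatory rule $Q_c[f]=\sum_kb_kf(c_k)$ and denote its order by $\nu$. Then $w+1\le\nu\le2w$, and $\nu=2w$ holds exactly for the Lobatto points.

**Theorem 2.3.** *For every compact subset of $T\mathcal N$ there are $h_0,\varepsilon>0$ such that, for initial values in this set and $0<h\le h_0$, system (2.2) has exactly one solution with $\max|X'/h-v_0|\le\varepsilon$. The map $(q_0,v_0)\mapsto(q_1,v_1)$ is symplectic.*

The proof is given in Section 2.4, after some examples.

### 2.3 Examples

For $s=w=1$ and the trapezoidal rule, (2.2) is RATTLE.

Now let the $c_k$ be the Lobatto points. Writing $\Lambda_k=hb_k\lambda_k$ and interpolating the $\lambda_k$ by a polynomial of degree $w$, we obtain the methods of [14], with the hidden constraint imposed at the end of each step. For $s=w$, the choice $Q=Q_c$ gives the Lobatto IIIA–IIIB pairs, and the $s$-point Gauss rule gives the Gauss–Lobatto SPARK methods. In both cases (1.2) returns the known order $2s$.

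### 2.4 Generating Function and Solvability

*Proof of Theorem 2.3.* By compactness we may work in one chart, near one initial value. Write $q_0=\sigma(y)$, $q_1=\sigma(y+hv)$, and $X=q_0+h\xi$. Then

$$
\xi(0)=0,\qquad \xi(1)=\frac{\sigma(y+hv)-\sigma(y)}{h}.
$$

Consider (2.2a) for test functions vanishing at both ends, together with the interior constraints. These equations say that $(\xi,\Lambda_1,\dots,\Lambda_{w-1})$ is a critical point of

$$
\mathcal A:=Q\big[L(q_0+h\xi,\xi')\big]-\sum_{k=1}^{w-1}\Lambda_k\cdot h^{-1}g\big(q_0+h\xi(c_k)\big). \tag{2.3}
$$

Since $g(q_0)=0$, both $\mathcal A$ and $\xi(1)$ extend smoothly across $h=0$.

At $h=0$, the pair $\xi=\tau\sigma'(y)v$, $\Lambda=0$ is critical because $u\ge s$. The Hessian there is a saddle point matrix. Its leading block $Q[\eta'\cdot L_{vv}\eta']$ is positive definite, since a nonzero $\eta'\in\mathcal P_{s-1}$ cannot vanish at all nodes of $Q$. Its constraint block $\eta\mapsto(G(q_0)\eta(c_k))_{k=1}^{w-1}$ is onto, since $w\le s$. The implicit function theorem thus gives a locally unique critical point, smooth in $(y,v,h)$. Its critical value $\mathcal L_d(y,v,h)$ satisfies $\mathcal L_d(y,v,0)=L^\sigma(y,v)$.

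At this critical point, the left-hand side of (2.2a) without the terms $k=0,w$ depends only on the end values of $\eta$. Write it as $\hat P_1\cdot\eta(1)-\hat P_0\cdot\eta(0)$. What remains of (2.2a) is

$$
P_0=\hat P_0+G(q_0)^\top\Lambda_0,\qquad P_1=\hat P_1-G(q_1)^\top\Lambda_w .
$$

These equations have a solution $\Lambda_0,\Lambda_w$, necessarily unique, if and only if $P_i$ and $\hat P_i$ have the same tangential parts. Regard $y_0=y$ and $y_1=y+hv$ as independent variables. Differentiating the critical value shows that the tangential parts of $\hat P_0$ and $\hat P_1$ are $-\partial_{y_0}(h\mathcal L_d)$ and $\partial_{y_1}(h\mathcal L_d)$. With $\mathcal L=\mathcal L_d$, the step therefore reads

$$
\pi_0=\mathcal L_v-h\mathcal L_y,\qquad y_1=y+hv,\qquad \pi_1=\pi_0+h\mathcal L_y . \tag{2.4}
$$

The first equation is locally uniquely solvable for $v$, as $L^\sigma_{vv}$ is positive definite. The map is symplectic because $\pi_1\cdot dy_1-\pi_0\cdot dy_0=d(h\mathcal L_d)$.

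Finally, let $X$ be any solution with $X'/h$ close to $v_0$. Then $\xi$ is close to $\tau\sigma'(y)v$, and the interior multipliers are small because the constraint block is onto. Hence local uniqueness applies. ∎

The exact flow has the same representation. By the implicit function theorem, there is a motion $q$ from $\sigma(y)$ at time $0$ to $\sigma(y+hv)$ at time $h$ that depends smoothly on $(y,v,h)$, including $h=0$. By (2.1), the exact flow is (2.4) with $\mathcal L=\mathcal L_E:=\int L(q(h\tau),\dot q(h\tau))$.

## 3 Error Analysis

### 3.1 Representation of the Consistency Error

Let $q$ be a motion on $[0,h]$ and set $\xi_E(\tau):=(q(h\tau)-q(0))/h$. Let $\mathcal I$ denote interpolation in $s+1$ fixed points of $[0,1]$ that include all $c_k$. We compare the discrete solution with

$$
\tilde\xi:=\mathcal I\xi_E,\qquad \tilde X:=q(0)+h\tilde\xi,\qquad \tilde\Lambda_k:=hb_k\lambda(hc_k),
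$$

and we write $e:=\tilde\xi-\xi_E$. The polynomial $\tilde X$ satisfies the discrete constraints exactly.

Insert $\tilde X$, $\tilde\Lambda$, and the exact momenta into (2.2a), and let $d(\eta)$ be the left-hand side minus the right-hand side. Functions written without arguments are evaluated along $q$.

**Lemma 3.1.** *If $\|e\|_{C^1}$ is small, then*

$$
Q[L(\tilde X,\tilde\xi')]-\int L=\Big(Q-\int\Big)\big[L+hL_q\cdot e+L_v\cdot e'\big]-\Big(Q_c-\int\Big)\big[h\lambda\cdot Ge\big]+O(\|e\|_{C^1}^2), \tag{3.1}
$$

$$
d(\eta)=\Big(Q-\int\Big)\big[hL_q\cdot\eta+L_v\cdot\eta'\big]-\Big(Q_c-\int\Big)\big[h\lambda\cdot G\eta\big]+O(\|e\|_{C^1})\,Q\big[|\eta|+|\eta'|\big]. \tag{3.2}
$$

*The constants do not depend on the scheme.*

*Proof.* The weights of $Q$ are positive and sum to one. Taylor expansion therefore gives

$$
Q[L(\tilde X,\tilde\xi')]=Q[L+hL_q\cdot e+L_v\cdot e']+O(\|e\|^2_{C^1}).
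$$

Since $e$ vanishes at all $c_k$, we have $Q_c[h\lambda\cdot Ge]=0$, and (2.1) gives $\int[hL_q\cdot e+L_v\cdot e']=\int h\lambda\cdot Ge$. This proves (3.1).

For (3.2), replace $L_q$ and $L_v$ by their values along $q$ and subtract (2.1). ∎

### 3.2 Convergence for Fixed Degree

**Proposition 3.2.** *With $p$ from (1.2), we have $\mathcal L_d-\mathcal L_E=h^pR(y,v,h)$ for a smooth function $R$. If $L$, $g$, and the chart depend smoothly on parameters, so does $R$.*

*Proof.* The difference is smooth in all variables. By Taylor's theorem, it suffices to prove that it is $O(h^p)$ for fixed $y$, $v$, and parameters.

Call a smooth function of $(\tau,h)$ *graded* if, for each $j$, its Taylor coefficient of $h^j$ is a polynomial in $\tau$ of degree at most $j$. Products of graded functions are graded. For graded $f$ and $\eta\in\mathcal P_i$, a rule of order $k$ integrates $f\eta$ with an error

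$$
O\big(h^{\max\{0,\,k-i\}}\big). \tag{3.3}
$$

The functions $h\xi_E$, $L$, $L_q$, $L_v$, $G$, and $\lambda$ are graded, because they are smooth functions of $(h\tau,h)$. Interpolation reproduces $\mathcal P_s$ and does not raise the degree of a polynomial. Hence $he$ is graded, and its coefficients vanish up to order $s$. It follows that $e'=(he)'/h$ is graded and that $\|e\|_{C^1}=O(h^s)$.

All integrands on the right of (3.1) are thus graded. Since $\tilde X$ satisfies the constraints, we obtain

$$
\mathcal A(\tilde\xi,\tilde\Lambda)-\mathcal L_E=O(h^u+h^\nu+h^{2s}).
$$

The gradient of $\mathcal A$ at $(\tilde\xi,\tilde\Lambda)$ has a vanishing $\Lambda$-component. Its $\xi$-component is $d$, restricted to test functions that vanish at both ends. Apply (3.3) to (3.2), with $\eta\in\mathcal P_s$ and $\eta'\in\mathcal P_{s-1}$. This gives $d=O(h^\mu)$, where

$$
\mu:=\min\{u-s+1,\ \kappa,\ s\}.
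$$

At $h=0$, the pair $(\tilde\xi,\tilde\Lambda)$ is the nondegenerate critical point found in Section 2.4. Its distance from the critical point for small $h$ is therefore $O(h^\mu)$, and

$$
\mathcal L_d-\mathcal A(\tilde\xi,\tilde\Lambda)=O(h^{2\mu}).
$$

It remains to note that $2(u-s+1)\ge u$ by Assumption 2.2 and that $2s\ge2w\ge\nu$. ∎

**Theorem 3.3.** *Under Assumptions 2.1 and 2.2, the local error of (2.2) is $O(h^{p+1})$. Let $q$ be a motion on $[0,T]$, and let $(q_n,v_n)$ and $\Lambda_{n,k}$ be computed from its initial value with $h=T/N$. For sufficiently small $h$,*

$$
\max_{n\le N}\big(|q_n-q(nh)|+|v_n-\dot q(nh)|\big)\le Ch^p .
$$

*Moreover, for every smooth $\varphi\colon[0,T]\to\mathbb R^m$,*

$$
\Big|\sum_{n=0}^{N-1}\sum_{k=0}^w\Lambda_{n,k}\cdot\varphi\big((n+c_k)h\big)-\int_0^T\lambda\cdot\varphi\,dt\Big|\le C_\varphi h^p .
$$

*Proof.* We first consider the state. Solve (2.4) from the same $(y,\pi_0)$, once with $\mathcal L_d$ and once with $\mathcal L_E$. By Proposition 3.2, the two values of $v$ differ by

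$$
\Delta v=-h^p(L^\sigma_{vv})^{-1}R_v+O(h^{p+1}).
$$

Consequently,

$$
\Delta y_1=h\,\Delta v,\qquad \Delta\pi_1=h^{p+1}R_y+hL^\sigma_{yv}\,\Delta v+O(h^{p+2}). \tag{3.4}
$$

The local error is thus $O(h^{p+1})$, uniformly on compact sets. Transporting the local errors with the exact flow gives the global bound.

For the multiplier, extend $\varphi$ smoothly to $\mathbb R$. Add a coordinate $\vartheta$ with Lagrangian $\frac12\dot\vartheta^2$ and replace the constraint by $g(q)+a\varphi(\vartheta)=0$, with a small parameter $a$. Use a chart of the form $(\sigma(y,\vartheta,a),\vartheta)$. For $a=0$ the new coordinate decouples, and both the flow and the scheme reproduce $\vartheta=t$.

Consider step $n$ and differentiate the discrete action at $a=0$, keeping the chart coordinates of both end points fixed. The test function $\eta=\partial_aX$ satisfies $G\eta=-\varphi$ at the constraint points. Hence (2.2a) gives

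$$
h\,\partial_a\mathcal L_d=-\sum_k\Lambda_{n,k}\cdot\varphi\big((n+c_k)h\big)+B_1-B_0,\qquad B_i:=P_i\cdot\partial_a\sigma .
$$

Let $\hat\lambda$ be the multiplier of the motion that joins $q_n$ to $q_{n+1}$. In the same way, (2.1) gives

$$
h\,\partial_a\mathcal L_E=-\int_{nh}^{(n+1)h}\hat\lambda\cdot\varphi\,dt+\hat B_1-\hat B_0 .
$$

By Proposition 3.2, the left-hand sides differ by $O(h^{p+1})$.

The numbers $B_i$ and $\hat B_i$ are values of one smooth function of $(y,\vartheta,\pi)$, taken at the same $(y,\vartheta)$. By (2.4), the corresponding momenta differ by $h^pR_v$ at the right end and by $h^pR_v-h^{p+1}R_y$ at the left end. The two ends are $O(h)$ apart in phase space, so

$$
(B_1-\hat B_1)-(B_0-\hat B_0)=O(h^{p+1}).
$$

Finally, the state of the joining motion at time $nh$ is within $O(h^p)$ of $(q_n,v_n)$, and hence of the exact state. Thus $\hat\lambda-\lambda=O(h^p)$. Each step contributes $O(h^{p+1})$, and summation completes the proof. ∎

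**Remark 3.4.** For Lobatto points and $u\ge2s$, formula (1.2) gives the following orders.

| | $s=1$ | $2$ | $3$ | $4$ | $5$ | $6$ | $7$ | $8$ |
|---|---|---|---|---|---|---|---|---|
| $w=1$ | 2 | 2 | 2 | 2 | 2 | 2 | 2 | 2 |
| $w=2$ | | 4 | 4 | 2 | 2 | 2 | 2 | 2 |
| $w=3$ | | | 6 | 6 | 4 | 2 | 2 | 2 |
| $w=4$ | | | | 8 | 8 | 6 | 4 | 2 |

For $w\ge2$, the largest possible value $p=2w$ occurs if and only if the points are the Lobatto points, $s\in\{w,w+1\}$, and $u\ge2w$. With equidistant points and $s=w$, we have $p\le4$ for odd $s$ and $p\le6$ for even $s$, however large the degree.

### 3.3 Convergence for Fixed Step Size

We now fix $h$ and let the degree grow. Let $E_\varrho$ be the open ellipse with foci $0,1$ whose semi-axes sum to $\varrho/2$.

Suppose that $L$ and $g$ are real analytic and that $q$ is a motion on $[0,h]$. Then there is $\varrho_0>1$ with the following property. For initial data in a complex neighborhood of $(q_0,v_0)$, the functions $q,\lambda,G,L,L_q,L_v$ along the motion are holomorphic and uniformly bounded for $t/h\in E_{\varrho_0}$. Fix any such $\varrho_0$.

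**Theorem 3.5.** *Let $w=s$, let the $c_k$ be the Lobatto points, and let $Q$ have positive weights and order $u\ge2s$. For every $\varrho\in(1,\varrho_0)$ and all sufficiently large $s$, system (2.2) has a solution with*

$$
|q_1-q(h)|+|v_1-\dot q(h)|\le C\varrho^{-2s},
$$

*where $C$ is independent of $s$ and $Q$. No smallness of $h$ is required.*

We use three classical facts.

* **(F1)** If $f$ is holomorphic with $|f|\le M$ on $E_\varrho$, its Chebyshev truncation of degree $k$ has error at most $2M\varrho^{-k}/(\varrho-1)$ on $[0,1]$, see [13, Thm. 8.2].
* **(F2)** Interpolation $\mathcal I$ in the Lobatto points is bounded on $H^1(0,1)$, uniformly in $s$, see [2].
* **(F3)** Every $\eta\in\mathcal P_s$ satisfies $\|\eta'\|_\infty\le s\|\eta'\|_{L^2}$ and $\sup_{E_\varrho}|\eta|\le\varrho^s\|\eta\|_\infty$, where $\|\cdot\|_\infty$ refers to $[0,1]$.

*Proof.* After rescaling time, we may assume $h=1$.

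*Step 1: choice of a generating function.* The end points may be conjugate, so we leave the right end free. In analytic charts at the two ends, put $B:=\partial y_1/\partial\pi_0$ and $D:=\partial\pi_1/\partial\pi_0$ for the exact flow. Symplecticity gives $B^\top D=D^\top B$, and $B$ and $D$ have no common null vector. Hence $D-iB$ is invertible. The polynomial $c\mapsto\det(D-cB)$ is therefore nonzero, and we fix a real $c$ at which it does not vanish.

Nearby motions are then parametrized holomorphically by $y_0$ and $\varpi:=\pi_1-cy_1$. Extend the chart coordinates at $q(1)$ analytically to a map $y(\cdot)$ on a neighborhood in $\mathbb R^n$, and set

$$
\psi:=\varpi\cdot y+\tfrac c2\,y\cdot y,\qquad W_E(y_0,\varpi):=\int L-\psi(q(1)).
$$

The exact flow is described by

$$
\pi_0=-\partial_{y_0}W,\qquad y_1=-\partial_\varpi W,\qquad \pi_1=\varpi+cy_1 \tag{3.5}
$$

with $W=W_E$, and $\partial_\varpi\partial_{y_0}W_E=-(D-cB)^{-1}$ is invertible.

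The discrete counterpart is

$$
\mathcal B(X,\Lambda):=Q[L(X,X')]-\psi(X(1))-\sum_{k=1}^s\Lambda_k\cdot g(X(c_k)),\qquad X(0)=\sigma(y_0).
$$

Let $W_d(y_0,\varpi)$ be the value of $\mathcal B$ on a smooth branch of critical points. As in Section 2.4, every solution of (3.5) with $W=W_d$ yields a solution of (2.2). The normal parts of the momenta are absorbed into $\Lambda_0$ and $\Lambda_s$.

Variations of $X$ lie in $V_s:=\{\eta\in\mathcal P_s:\eta(0)=0\}$, equipped with the $H^1$ norm. We regard $\Lambda$ as a functional on the $\mathbb R^m$-valued version of $V_s$, equipped with the dual norm. The constraint then reads $\mathcal Ig(X)=0$.

*Step 2: consistency.* Take $\tilde X$ and $\tilde\Lambda$ from Section 3.1. Add to $\tilde\Lambda_s$ the vector $\beta$ determined by $P(1)=\nabla\psi+G^\top\beta$ at $q(1)$. The $X$-gradient of $\mathcal B$ at $(\tilde X,\tilde\Lambda)$ is then $d|_{V_s}$, and the $\Lambda$-gradient vanishes. The estimates in this step are uniform for $(y_0,\varpi)$ in a small complex neighborhood of the reference values.

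Choose $\varrho<\varrho_1<\varrho_2<\varrho_0$. The Chebyshev truncation $\xi_s$ of $\xi_E$ is bounded on $E_{\varrho_1}$ and has error $O(\varrho_2^{-s})$ in $C^1[0,1]$. By (F2), the polynomial $\tilde\xi-\xi_s=\mathcal I(\xi_E-\xi_s)$ is $O(\varrho_2^{-s})$ in $H^1$. Hence (F3) and Cauchy's formula show that $\|e\|_{C^1}=O(\varrho^{-s})$ and that $e,e'$ are bounded on $E_\varrho$, uniformly in $s$.

Both $Q$ and $Q_c$ have positive weights and are exact on $\mathcal P_{2s-1}$. Apply (F1) with degree $2s-1$ to the integrands in (3.1), and with degree $s-1$ to the coefficients of $\eta$ and $\eta'$ in (3.2). This gives

$$
\mathcal B(\tilde X,\tilde\Lambda)-W_E=O(\varrho^{-2s}),\qquad |d(\eta)|\le C\varrho^{-s}\|\eta\|_{H^1}. \tag{3.6}
$$

*Step 3: stability.* We claim that, at the real reference values, the Hessian of $\mathcal B$ at $(\tilde X,\tilde\Lambda)$ has a uniformly bounded inverse for large $s$.

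Its constraint block is $\eta\mapsto\mathcal I(G\eta)$, up to sign. By (F2), this block and its right inverse $\chi\mapsto\mathcal I(G^\top(GG^\top)^{-1}\chi)$ are uniformly bounded. Let $Z_s\subset V_s$ be its kernel. The leading block $a_s$ is symmetric, and it is uniformly bounded because $Q[|\eta'|^2]=\|\eta'\|_{L^2}^2$. By saddle point theory [3], it suffices to prove a uniform inf-sup condition for $a_s$ on $Z_s$. We use the compactness argument of Schatz [12].

If the condition fails, there is a sequence $\eta_s\in Z_s$ with $\|\eta_s\|_{H^1}=1$ such that $a_s(\eta_s,\cdot)$ tends to zero in the dual of $Z_s$. A subsequence converges to some $\eta$, weakly in $H^1$ and uniformly. The Lobatto points become dense, so $G\eta=0$.

For continuous $f$, we have $Q[f\cdot\eta_s']\to\int f\cdot\eta'$. Indeed, this holds for polynomial $f$ by exactness, and $Q[|\eta_s'|]\le1$. The terms that contain only $\eta_s$ converge as well. Hence $a_s(\eta_s,\zeta)\to a(\eta,\zeta)$ for every polynomial $\zeta$ with $\zeta(0)=0$, where $a$ is the second variation of the continuous augmented action, including $-\psi$.

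Now let $\zeta\in H^1$ satisfy $\zeta(0)=0$ and $G\zeta=0$. Then $\mathcal I\zeta\in Z_s$, and $\mathcal I\zeta\to\zeta$ in $H^1$ by (F2). Uniform boundedness gives

$$
a(\eta,\zeta)=\lim a_s(\eta_s,\mathcal I\zeta)=0.
$$

Thus $\eta$ solves the linearized equations of motion with $\delta y_0=0$ and $\delta\pi_1=c\,\delta y_1$. Since $D-cB$ is invertible, $\eta=0$. But then

$$
a_s(\eta_s,\eta_s)=Q[\eta_s'\cdot L_{vv}\eta_s']+o(1)
$$

is bounded away from zero, a contradiction.

*Step 4: conclusion.* Let $(y_0,\varpi)$ vary in a complex ball of radius $\varepsilon$, and let $(X,\Lambda)$ vary in the complex ball of radius $\varepsilon/s$ about $(\tilde X,\tilde\Lambda)$. By (F3), $X$ stays within $O(\varepsilon+\varrho^{-s})$ of the reference polynomial in $C^1$. By (F2) and the algebra property of $H^1$, the Hessian differs from that of Step 3 by $O(\varepsilon+\varrho^{-s})$ in norm.

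For small fixed $\varepsilon$ and large $s$, the simplified Newton iteration is therefore a contraction. It maps the ball into itself by (3.6). Its limit is a critical point at distance $O(\varrho^{-s})$ from $(\tilde X,\tilde\Lambda)$, which is holomorphic in $(y_0,\varpi)$ and real for real data.

The gradient of $\mathcal B$ is $O(\varrho^{-s})$ on the segment between these two points. Together with (3.6), this yields $W_d-W_E=O(\varrho^{-2s})$. By Cauchy's estimates, the same bound holds for the first and second derivatives on a smaller ball. Since $\partial_\varpi\partial_{y_0}W_E$ is invertible, (3.5) with $W=W_d$ has a solution within $O(\varrho^{-2s})$ of the exact one. ∎

## 4 Test Problems

In place of numerical experiments, we evaluate the leading error term by hand for the planar systems

$$
L=\tfrac12\dot x^2+\tfrac12\dot z^2+U(x)+F(x)z,\qquad g=z-\gamma(x), \tag{4.1}
$$

with chart coordinate $y=x$.

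**Theorem 4.1.** *For every scheme satisfying Assumption 2.2, there are an analytic system (4.1) and an initial value for which the local error is not $O(h^{p+2})$. Hence the order is exactly $p$.*

By (3.4), it suffices to find a system for which $R(y,v,0)$ is not constant. We let $U,F,\gamma$ depend on small parameters. When these vanish, the exact and the discrete solution are both $x=y+hv\tau$, $z=0$. Since $R$ is smooth in the parameters, it is enough to exhibit one Taylor coefficient of $\mathcal L_d-\mathcal L_E$ whose $h^p$-term depends on $(y,v)$.

The following cases are exhaustive:

* (a) $p=u$;
* (b) $p=\nu<u$ and $s<\nu$;
* (c) $p=2\kappa<u$, and either $s\ge\nu$ or $2\kappa<\nu$.

Indeed, $s\ge\nu$ implies $2\kappa=2\le\nu$.

In case (c), put $j:=\kappa-1=\max\{0,\nu-s\}$. Then

$$
j+s\le u-1. \tag{4.2}
$$

For $s\ge\nu\ge2$, this follows from $u\ge\max\{3,2s-2\}$. For $s<\nu$, the inequality $2\kappa<\nu$ means $\nu<2s-2$, and $2s-2\le u$.

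### 4.1 A Potential Force

In case (a), take $U=ax^u$, $F=\gamma=0$, and $y=0$. The first derivative of a critical value is the explicit derivative at the critical point. The coefficient of $a$ is therefore

$$
(hv)^u\Big(Q-\int\Big)[\tau^u],
$$

which is a nonzero multiple of $(hv)^p$.

### 4.2 A Curved Constraint under Constant Load

In case (b), take $U=0$, $F=a_1$, $\gamma=a_2x^\nu$, and $y=0$. Then $\partial_{a_1}\mathcal L_d=Q[Z]$, where $Z\in\mathcal P_s$ is the second component of $X$. Since $s<\nu<u$,

$$
Q[Z]=Q_c[Z]=a_2(hv)^\nu Q_c[\tau^\nu]+O(a_2^2)\qquad\text{at }a_1=0 .
$$

The coefficient of $a_1a_2$ in $\mathcal L_d-\mathcal L_E$ is thus $(hv)^\nu(Q_c-\int)[\tau^\nu]$, again a nonzero multiple of $(hv)^p$.

### 4.3 A Flat Constraint under Variable Load

In case (c) with $s>w$, take $U=\gamma=0$ and $F=ae^x$. The exact motion has $z=0$, so $\mathcal L_E=\frac12v^2$. The discrete curve, however, can sag between the constraint points. Expanding (2.3) to second order in $a$ gives

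$$
\mathcal L_d-\mathcal L_E=-\frac{a^2h^2}{2}\max_{\zeta}\frac{Q[e^{y+hv\tau}\zeta]^2}{Q[\zeta'^2]}+O(a^3),
$$

where $\zeta$ ranges over the nonzero polynomials in $\mathcal P_s$ that vanish at all $c_k$.

By (4.2), $Q[\tau^i\zeta]=\int\tau^i\zeta$ for $i\le j$. For $i<j$, this integral equals $Q_c[\tau^i\zeta]=0$. For $i=j$, choose

$$
\zeta=\tau^{\nu-w-1-j}\prod_{k=0}^w(\tau-c_k).
$$

The exponent is nonnegative, and the degree is $\nu-j\le s$. The polynomial $\tau^j\zeta$ has degree exactly $\nu$ and is annihilated by $Q_c$, so its integral is nonzero. The coefficient of $a^2$ therefore begins with

$$
-K\,e^{2y}v^{2j}h^{2\kappa},\qquad K>0 .
$$

This is the mechanism behind the loss of order in Remark 3.4.

### 4.4 Poorly Placed Constraint Points

It remains to treat case (c) with $s=w$. Here $s<\nu<2s-2$, so $1\le j\le s-3$. Take $U=0$, $F=a_1$, $\gamma=a_2x^{j+1}/(j+1)$, and $y=0$.

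The component $Z$ is now the interpolant of $\gamma(x)$, and the load term is $a_1Q_c[\gamma(x)]$. Both actions are smooth functions of $\alpha:=a_1a_2$ and $a_2^2$. We compute the coefficient of $a_1^2a_2^2$, which is that of $\alpha^2$.

Let $\ell_i$ be the Legendre polynomials on $[0,1]$ and set $\eta_i(\tau):=\int_0^\tau\ell_i$. The functions $\eta_1,\dots,\eta_{s-1}$ span the admissible variations, and their derivatives are $Q$-orthogonal because $u\ge2s-2$. The coefficient of $\alpha^2$ in $\mathcal L_d-\mathcal L_E$ is therefore

$$
-\frac{h^2(hv)^{2j}}2\left(\sum_{i=1}^{s-1}\frac{Q_c[\tau^j\eta_i]^2}{Q[\ell_i^2]}-\sum_{i=1}^\infty\frac{(\int\tau^j\eta_i)^2}{\int\ell_i^2}\right).
$$

For $i\le s-2$, both quadrature rules are exact and the terms cancel. For $i\ge s-1>j+1$, integration by parts gives $\int\tau^j\eta_i=0$. Only the discrete term $i=s-1$ remains. It is nonzero, because $\tau^j\eta_{s-1}$ has degree exactly $\nu$ and vanishing integral. We obtain a nonzero multiple of $v^{2j}h^{2\kappa}$, which completes the proof of Theorem 4.1. ∎

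## 5 Conclusion

Viewing the multiplier as a sum of Dirac measures leads to a complete order theory for the constrained Galerkin variational integrators satisfying Assumption 2.2. Their order is $\min\{u,\nu,2+2\max\{0,\nu-s\}\}$, and the multiplier attains it against smooth test functions. With $w+1\ge3$ constraint points, the optimal order $2w$ requires Lobatto points and a degree of $w$ or $w+1$.

For degree $w$, Lobatto points, and analytic data, the error also decays like $\varrho^{-2s}$ on a step of arbitrary length. We have not treated quadrature rules of order below $2s-2$, or the limit $s\to\infty$ with $w<s$.

## References

[1] R. Altmann and R. Herzog. Continuous Galerkin schemes for semi-explicit differential-algebraic equations. arXiv preprint, 2020.

[2] C. Bernardi and Y. Maday. Polynomial interpolation results in Sobolev spaces. *J. Comput. Appl. Math.* 43 (1992).

[3] F. Brezzi. On the existence, uniqueness and approximation of saddle-point problems arising from Lagrangian multipliers. *RAIRO Anal. Numér.* 8 (1974).

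[4] E. Hairer, C. Lubich, and G. Wanner. *Geometric Numerical Integration.* 2nd ed., Springer, 2006.

[5] J. Hall and M. Leok. Spectral variational integrators. *Numer. Math.* 130 (2015).

[6] L. O. Jay. Symplectic partitioned Runge–Kutta methods for constrained Hamiltonian systems. *SIAM J. Numer. Anal.* 33 (1996).

[7] L. O. Jay. Specialized partitioned additive Runge–Kutta methods for systems of overdetermined DAEs with holonomic constraints. *SIAM J. Numer. Anal.* 45 (2007).

[8] J. E. Marsden and M. West. Discrete mechanics and variational integrators. *Acta Numer.* 10 (2001).

[9] S. Ober-Blöbaum and N. Saake. Construction and analysis of higher order Galerkin variational integrators. *Adv. Comput. Math.* 41 (2015).

[10] S. Ober-Blöbaum and M. Vermeeren. Superconvergence of Galerkin variational integrators. arXiv:2104.12221, 2021.

[11] G. W. Patrick and C. Cuell. Error analysis of variational integrators of unconstrained Lagrangian systems. *Numer. Math.* 113 (2009).

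[12] A. H. Schatz. An observation concerning Ritz–Galerkin methods with indefinite bilinear forms. *Math. Comp.* 28 (1974).

[13] L. N. Trefethen. *Approximation Theory and Approximation Practice.* SIAM, 2013.

[14] T. Wenger, S. Ober-Blöbaum, and S. Leyendecker. Construction and analysis of higher order variational integrators for dynamical systems with holonomic constraints. *Adv. Comput. Math.* 43 (2017).
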